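\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cyl}{{\mathcal C}}

\begin{document}

\title{Immersed self-shrinkers from a continuous return map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Drugan and Kleene: the sphere, the plane, the cylinder, and the torus can each be realized in infinitely many ways as a complete, immersed, rotationally symmetric self-shrinker.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In this paper, we give an elementary construction of infinitely many self-shrinkers of each rotational topological type. An immersion $F:M^n\to\RR^{n+1}$ with induced metric $g$ is a \emph{self-shrinker} if its mean curvature vector satisfies
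\begin{equation}
\label{ss}
\Delta_g F=-\frac12F^{\perp}.
\end{equation}
Such a hypersurface moves by homotheties under the mean curvature flow, and Huisken~\cite{Hu} showed that self-shrinkers model the type I singularities of the flow.

The basic examples are a round sphere, a hyperplane, a round cylinder, and the torus found by Angenent~\cite{A}. The result we prove is due to Drugan and Kleene~\cite{DK}.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, and let $M$ be any one of $S^n$, $\RR^n$, $\RR\times S^{n-1}$, and $S^1\times S^{n-1}$. Then $M$ has infinitely many complete, rotationally symmetric immersions into $\RR^{n+1}$ as a self-shrinker, whose images are distinct up to orthogonal transformations.
\end{theorem}

Before~\cite{DK}, Drugan~\cite{D} had constructed a non-round immersed sphere, and Kleene and M{\o}ller~\cite{KM} had constructed and classified the rotationally symmetric ends that are graphs over the axis. Other proofs that a self-shrinking torus exists were later given by Drugan and Nguyen~\cite{DN} and by Peng~\cite{P}; see~\cite{DLN} for a survey. We know of no proof of Theorem~\ref{thm:main} other than the original one.

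Embedded self-shrinkers are much more rigid. By~\cite{KM}, the only complete, embedded, rotationally symmetric spheres, planes, and cylinders are the standard ones. Brendle~\cite{B} proved that an embedded self-shrinking sphere in $\RR^3$ is round, without assuming any symmetry.

A rotationally symmetric self-shrinker is generated by a geodesic of a conformal metric on a half-plane. In~\cite{DK}, geodesics are cut at their vertical tangents. A piece can then degenerate by reaching either the axis or infinity, and the two outcomes are told apart by a classification of the possible shapes. We cut geodesics instead where they cross the line that generates the cylinder. A piece below this line can only degenerate to the axis, and a piece above it can only degenerate to infinity, so the topology of an example is determined by the parity of an index. One monotonicity formula (Lemma~\ref{lem:mono}), which has the same form on both sides of the line, shows that the return map to the line is continuous if degenerate pieces are made to retrace themselves. All four families then follow from the intermediate value theorem.

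Two ideas in this scheme come from~\cite{DK}. The first is that a geodesic which nearly leaves the half-plane comes back along nearly the same path; this is proved there by means of the Gauss-Bonnet formula and a series of shape estimates. The second is the inductive choice of the first shooting parameter at which a given piece degenerates. The shooting problems are those of~\cite{A} and~\cite{D}, and closing up a curve by two reflections is a classical device. Crossings of the cylinder and the quantity in Lemma~\ref{lem:return} are used by Silva Neto~\cite{SN} for bi-rotational self-shrinkers, following Hsiang, Teng, and Yu~\cite{HTY}. To our knowledge, Lemma~\ref{lem:mono} and the use made here of the extended return map are new.

We note that the proof needs only basic facts about ordinary differential equations, together with elliptic regularity at the axis. It does not use the classification of ends in~\cite{KM}, Huisken's theorem on mean-convex self-shrinkers, the Gauss-Bonnet formula, or any analysis near the sphere or the cylinder. In exchange, it does not give the detailed description of the shapes of the curves found in~\cite{DK}.

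%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{prelim}

Throughout the paper, we write
\[
m=n-1\geq1,\qquad c=\sqrt m,\qquad D(r)=r-\frac mr .
\]
Let $(x(s),r(s))$ be a curve in $\{r>0\}$, parametrized by Euclidean arclength. The hypersurface $F(s,\omega)=\sqrt2\,(x(s),r(s)\omega)$, $\omega\in S^{n-1}$, satisfies~\eqref{ss} exactly when
\begin{equation}
\label{ode}
\dot x=\cos\alpha,\qquad \dot r=\sin\alpha,\qquad \dot\alpha=x\sin\alpha-D(r)\cos\alpha .
\end{equation}
We call the solutions \emph{geodesics}, since they trace the geodesics of the metric $r^{2m}e^{-(x^2+r^2)}(dx^2+dr^2)$; see~\cite{A}. The system is preserved by reversal of the orientation and by the \emph{reflection} $x\mapsto-x$. Three solutions are the plane $\{x=0\}$, the sphere $\{x^2+r^2=n\}$, and the cylinder $\cyl=\{r=c\}$. By ``the axis'' we mean the axis of rotation $\{r=0\}$.

Where $\dot r\neq0$, a geodesic is a graph $x=f(r)$, and~\eqref{ode} becomes
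\begin{equation}
\label{graph}
\theta'=Df'-f,\qquad \theta=\arctan f'.
\end{equation}

This section has three parts. We first prove two known facts about geodesics that meet the axis. We then cut geodesics along $\cyl$ and define the return map. Finally, we prove the monotonicity formula and deduce that the return map is continuous.

\subsection{Background}

The existence part of the first lemma is standard (see the Appendix of~\cite{D}).

\begin{lemma}
\label{lem:axis}
For each $x_0\in\RR$, equation~\eqref{graph} has a unique solution near $r=0$ with $f(0)=x_0$ and $f'(0)=0$. It depends continuously on $x_0$, and it generates a hypersurface that is smooth across the axis. Every solution that is bounded on an interval $(0,r_0)$ is of this form.
\end{lemma}

\begin{proof}
With $\sigma=\sin\theta$, equation~\eqref{graph} reads $(r^m\sigma)'=r^m\big(r\sigma-f\sqrt{1-\sigma^2}\big)$. The initial value problem is therefore equivalent to
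\[
f(r)=x_0+\int_0^r\frac{\sigma}{\sqrt{1-\sigma^2}}\,d\varrho,\qquad
\sigma(r)=\int_0^r\Big(\frac{\varrho}{r}\Big)^m\Big(\varrho\,\sigma-f\sqrt{1-\sigma^2}\Big)\,d\varrho .
\]
Since $(\varrho/r)^m\leq1$, the right-hand sides define a contraction of the set of continuous pairs with $|f-x_0|\leq1$ and $|\sigma|\leq1/2$ on a short interval, locally uniformly in $x_0$. This gives existence, uniqueness, and continuous dependence. The second equation shows that $\sigma/r\to-x_0/n$ as $r\to0$, and then~\eqref{graph} gives $f''\to-x_0/n$. Hence $y\mapsto f(|y|)$ is $C^2$ near $0\in\RR^n$. It solves the elliptic equation for self-shrinking graphs, so it is smooth.

If $f$ is any bounded solution, integrating $(r^m\sigma)'$ from $0$ gives the second integral equation. Thus $\sigma=O(r)$, so $f$ has a limit $x_0$ at $0$ and the first equation holds as well.
\end{proof}

We write $Q[x_0]$ for the geodesic that leaves the axis at $(x_0,0)$. Thus $Q[0]$ is the plane and $Q[\sqrt n]$ is the sphere. The next lemma is the rotationally symmetric case of the Bernstein theorem of Ecker and Huisken~\cite{EH} and Wang~\cite{W}.

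\begin{lemma}
\label{lem:bernstein}
If $Q[x_0]$ is a graph over all of $0<r<\infty$, then $x_0=0$.
\end{lemma}

\begin{proof}
Let $\rho=r^me^{-(x^2+r^2)/2}$. Differentiating~\eqref{ode} gives $\frac{d}{ds}(\rho\dot\alpha)=-m\rho\, r^{-2}\sin\alpha\cos\alpha$, and so
\[
\frac{d}{ds}\big(\rho\,\dot\alpha\cos\alpha\big)=-\rho\sin\alpha\Big(\dot\alpha^2+\frac{m\cos^2\alpha}{r^2}\Big).
\]
The function $\rho\dot\alpha\cos\alpha$ tends to $0$ as $r\to0$, because $\dot\alpha$ is bounded there. It also tends to $0$ as $r\to\infty$, because $|\dot\alpha|\leq|x|+|D|$. Since $\sin\alpha>0$, it follows that $\cos\alpha\equiv0$ and $\dot\alpha\equiv0$. By~\eqref{ode}, $x\equiv0$.
\end{proof}

\subsection{The shape of geodesics}

At a horizontal tangent we have $\ddot r=-D(r)$. Off the line $\cyl$, such a point is therefore a nondegenerate critical point of $r$, after which the geodesic moves toward $\cyl$.

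\begin{lemma}
\label{lem:return}
Once a geodesic moves toward $\cyl$, it reaches $\cyl$ in finite time, with $\dot r\neq0$ up to and including the crossing.
\end{lemma}

\begin{proof}
By~\eqref{ode},
\[
\frac{d}{ds}\big(e^{-x^2/2}\,\dot r\big)=-D(r)\,e^{-x^2/2}\cos^2\alpha .
\]
While the geodesic moves toward $\cyl$, the numbers $\dot r$ and $-D$ have the same sign. So $e^{-x^2/2}|\dot r|$ does not decrease, and $|\dot r|$ has a positive lower bound.
\end{proof}

\begin{lemma}
\label{lem:escape}
Suppose a geodesic leaves $\cyl$ transversally and has no horizontal tangent afterwards. Then it is either a graph over $[c,\infty)$, or a graph over $(0,c]$ that ends on the axis as in \emph{Lemma~\ref{lem:axis}}.
\end{lemma}

\begin{proof}
The geodesic is the graph of a solution $f$ over an interval with end points $c$ and $R$. Suppose $R<\infty$. By~\eqref{graph}, the function $z=f-\theta/D$ satisfies
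\[
z'=\frac{z}{D}+\frac{1+D'}{D^2}\,\theta .
\]
The functions $1/D$, $(1+D')/D^2$, and $\theta$ are bounded as $r\to R$, even if $R=0$. Hence $z$ and $f$ are bounded as $r\to R$. If $R>0$, the geodesic stays in a compact subset of $\{r>0\}$ for all positive time, and its $\omega$-limit set contains a solution with $r\equiv R$. This is impossible, since $D(R)\neq0$. Thus $R=0$, and Lemma~\ref{lem:axis} applies.
\end{proof}

Let $\Sigma$ be the space of unit vectors based on $\cyl$ and transverse to it. To $p\in\Sigma$ we attach an oriented path $\Lambda(p)$, called an \emph{arch}, by following the geodesic with initial velocity $p$. There are two cases.
\begin{itemize}
\item The geodesic reaches a horizontal tangent, called the \emph{tip}. By Lemma~\ref{lem:return}, it then returns to $\cyl$ with no further horizontal tangent. We let $\Lambda(p)$ be this arc and $T(p)\in\Sigma$ its final velocity.
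\item The geodesic \emph{escapes}, to infinity or to the axis, as in Lemma~\ref{lem:escape}. We let $\Lambda(p)$ run out along this graph and back along the same graph, and we set $T(p)=-p$.
\end{itemize}
In both cases the reverse of $\Lambda(p)$ is $\Lambda(-T(p))$. So $T(-T(p))=-p$, and the \emph{return map} $T$ is a bijection of $\Sigma$. It commutes with the reflection.

The arches $\Lambda_k=\Lambda(T^kp)$, $k\in\mathbb Z$, form a \emph{chain}. They lie alternately above and below $\cyl$, and any one of them determines the rest. A chain follows a single geodesic until an arch escapes. The chain of the plane consists of its two halves, so no other chain contains either half.

\begin{lemma}
\label{lem:sym}
The following statements hold in any chain, for all $j\in\mathbb Z$.
\begin{itemize}
\item[\emph{1.}] If $\Lambda_k$ escapes, then $\Lambda_{k+j}$ is the reverse of $\Lambda_{k-j}$.
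\item[\emph{2.}] If $\Lambda_k$ has a tip on $\{x=0\}$, then $\Lambda_{k+j}$ is the reflected reverse of $\Lambda_{k-j}$.
\item[\emph{3.}] If $k>0$, the arches $\Lambda_0,\dots,\Lambda_k$ have tips, and the tips of $\Lambda_0$ and $\Lambda_k$ lie on $\{x=0\}$, then $\Lambda_{j+2k}=\Lambda_j$, no arch escapes, and the chain is a closed geodesic.
\end{itemize}
\end{lemma}

\begin{proof}
The first two statements hold for $j=0$, and a chain is determined by one arch. The third follows by applying the second at the indices $0$ and $k$.
\end{proof}

\subsection{Applications of a monotonicity formula}
\label{sec:mono}

Fix one side of $\cyl$, and use the coordinate $\tau=|r-c|\in[0,\tau_\infty)$ there, so that $\tau_\infty=\infty$ above $\cyl$ and $\tau_\infty=c$ below it. In this subsection, primes denote derivatives in $\tau$. With $\lambda=|D|$, equation~\eqref{graph} takes the same form on both sides:
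\begin{equation}
\label{tau}
(\arctan f')'=\lambda f'-f .
\end{equation}
We have $\lambda'=1+m/r^2$. As $\tau\to\tau_\infty$, we see that $\lambda\to\infty$, and that $\lambda'/\lambda^2$ tends to $0$ (above) or to $1/m\leq1$ (below). So we may fix $\tau_0$ such that
\[
\lambda\geq2\quad\text{and}\quad\frac{\lambda'}{\lambda}\leq2\lambda-3\qquad\text{for }\tau\geq\tau_0 .
\]
For two solutions $f$ and $g$ of~\eqref{tau}, we define
\[
w=f-g,\qquad \delta=\arctan f'-\arctan g',\qquad E[f,g]=(\delta-w)^2+(\lambda-1)w^2 .
\]
When $\tau\geq\tau_0$, this is a positive definite quadratic form in $(w,\delta)$.

\begin{lemma}
\label{lem:mono}
The quantity $E[f,g]/\sqrt\lambda$ is non-decreasing for $\tau\geq\tau_0$.
\end{lemma}

\begin{proof}
By~\eqref{tau}, $\delta'=\lambda w'-w$. Since $\tan$ has derivative at least $1$, we also have $\delta w'\geq\delta^2$. Therefore
\[
E'=2(\lambda-1)\delta w'-2\delta w+(2+\lambda')w^2
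\geq(2\lambda-3)\delta^2+\lambda'w^2
\geq\frac{\lambda'}{\lambda}\big(\delta^2+\lambda w^2\big).
\]
As $E\leq2(\delta^2+\lambda w^2)$, this gives $E'\geq\frac{\lambda'}{2\lambda}E$.
\end{proof}

We first compare the two branches of an arch.

\begin{proposition}
\label{prop:cont}
The return map $T:\Sigma\to\Sigma$ is continuous.
\end{proposition}

\begin{proof}
If $\Lambda(p)$ has a tip, it is a compact arc that meets $\cyl$ transversally, and $T$ is continuous at $p$ by continuous dependence on initial data.

Suppose $\Lambda(p)$ escapes along the graph of $f$, and let $p_i\to p$. If $\Lambda(p_i)$ escapes, then $T(p_i)=-p_i$ is close to $T(p)=-p$. So we may assume that each $\Lambda(p_i)$ has a tip, at the level $\tau=\tau_i$. Its outgoing and returning branches are the graphs of solutions $f_i$ and $g_i$ on $[0,\tau_i)$. By continuous dependence, $\tau_i\to\tau_\infty$ and $f_i\to f$ in $C^1([0,\tau_0])$. The branches meet at the tip, so $w\to0$ as $\tau\to\tau_i$, while $|\delta|<\pi$. Lemma~\ref{lem:mono} gives
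\[
E[f_i,g_i](\tau_0)\leq\pi^2\sqrt{\lambda(\tau_0)/\lambda(\tau_i)}\longrightarrow0 .
\]
Thus the value and slope of $g_i$ at $\tau_0$ converge to those of $f$. It follows that $g_i\to f$ in $C^1([0,\tau_0])$, and so $T(p_i)\to-p$.
\end{proof}

Next, we compare an arch with the plane.

\begin{proposition}
\label{prop:side}
Suppose $\Lambda(p)$ escapes and is not part of the plane. Then there is $\tau_*<\tau_\infty$ with the following property. For all $q$ near $p$, the outgoing branch of $\Lambda(q)$ passes the level $\tau_*$, and from there on, including at the tip if there is one, $x$ is non-zero with a sign independent of $q$.
\end{proposition}

\begin{proof}
Let $\Lambda(p)$ escape along $f\not\equiv0$. By uniqueness $E[f,0](\tau_0)>0$, so Lemma~\ref{lem:mono} gives $E[f,0]\to\infty$. Choose $\tau_*\geq\tau_0$ with $E[f,0](\tau_*)>\pi^2$. For $q$ near $p$, the outgoing branch $f_q$ satisfies the same inequality at $\tau_*$, and hence at every later level. But $E[f_q,0]$ is at most $\pi^2/4$ at a zero of $f_q$, and it tends to $\pi^2/4$ at a tip on $\{x=0\}$. So $x$ keeps the sign of $f_q(\tau_*)$, which is the sign of $f(\tau_*)$ when $q$ is near $p$.
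\end{proof}

We can now attach two signs $\epsilon,\xi\in\{-1,0,1\}$ to an arch.
\begin{itemize}
\item If the arch has a tip, $\epsilon$ is the value of $\dot x$ at the tip, and $\xi$ is the sign of $x$ at the tip.
\item If the arch escapes, $\epsilon=0$, and $\xi$ is the sign of $x$ for $\tau$ near $\tau_\infty$.
\end{itemize}
Thus $\epsilon=0$ exactly when the arch escapes. Except on the two halves of the plane, $\xi=0$ exactly when the arch has a tip on $\{x=0\}$. Since tips are nondegenerate, and by Proposition~\ref{prop:side}, \emph{each of $\epsilon$ and $\xi$ is locally constant on the set of $p\in\Sigma$ where it is non-zero}.

Write $\epsilon_k$ and $\xi_k$ for the signs of $\Lambda_k$. Lemma~\ref{lem:sym} gives
\begin{align}
\epsilon_{k+j}&=-\epsilon_{k-j}, & \xi_{k+j}&=\xi_{k-j} &&\text{if $\Lambda_k$ escapes,} \label{bounce}\\
\epsilon_{k+j}&=\epsilon_{k-j}, & \xi_{k+j}&=-\xi_{k-j} &&\text{if $\Lambda_k$ has a tip on $\{x=0\}$.} \label{mirror}
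\end{align}

%%%%%%%%%%%%%%%%%%%%

\section{Shooting problems}
\label{shooting}

We use two families of geodesics. For $t>c$, let $\Gamma[t]$ be the geodesic through $(0,t)$ with $\alpha=0$, and let $\Lambda_0$ be its arch with tip at $(0,t)$. For $t>0$, we take the geodesic $Q[t]$, and we let $\Lambda_0$ be the arch that begins where $Q[t]$ first crosses $\cyl$. In both families, $\Lambda_k$ lies above $\cyl$ for even $k$ and below $\cyl$ for odd $k$. Also, $t=\sqrt n$ gives the sphere in both families, and then $\Lambda_1$ escapes.

By Lemmas~\ref{lem:axis} and~\ref{lem:return}, the initial vector of $\Lambda_0$ is continuous in $t$. By Proposition~\ref{prop:cont}, so is the initial vector of every $\Lambda_k$. Consequently, \emph{each of the functions $\epsilon_k(t)$ and $\xi_k(t)$ has a closed zero set and is constant on any interval where it has no zero}.

\subsection{Behavior of geodesics near the plane}

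The construction starts from one closed geodesic. Following Angenent~\cite{A}, we find it by shooting from large heights, where $\Gamma[t]$ is close to the plane.

\begin{proposition}
\label{prop:torus}
In the family $\Gamma[t]$, there is $t_*>\sqrt n$ such that $\xi_1=1$ on $[\sqrt n,t_*)$ and $\xi_1(t_*)=0$. The geodesic $\Gamma[t_*]$ is closed, and $\epsilon_{j+2}(t_*)=\epsilon_j(t_*)\neq0$ for all $j$.
\end{proposition}

\begin{proof}
We have $\xi_1(\sqrt n)=1$, and the last assertion follows from part~3 of Lemma~\ref{lem:sym}. So it suffices to show that $\xi_1$ has a zero in $(\sqrt n,\infty)$. Suppose to the contrary that $\xi_1(t)=1$ for all $t\geq\sqrt n$.

Let $x=f_t(r)$ be the maximal graph that descends from $(0,t)$ to the tip of $\Lambda_1$, or to the axis if $\Lambda_1$ escapes. The zeros of $f_t$ are simple, by uniqueness. Locally uniformly in $t$, there are none near either end of the graph. At the top, this is because $\dot x=1$ at $(0,t)$. At the bottom, it follows from $\xi_1=1$, using Proposition~\ref{prop:side} if $\Lambda_1$ escapes. So the number of zeros does not depend on $t$. The sphere has none, and hence $f_t>0$ for all $t\geq\sqrt n$.

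Now let $t\to\infty$, and put $r_0=c+\tau_0$. Since $E[f_t,0]\to\pi^2/4$ at the tip $(0,t)$, Lemma~\ref{lem:mono} shows that $(f_t(r_0),f_t'(r_0))\to0$. By continuous dependence, the domains of the $f_t$ exhaust $(0,\infty)$, and $f_t\to0$ in $C^1_{\rm loc}(0,\infty)$. By~\eqref{graph}, $f_t$ solves the linear equation $v''=(1+f_t'^2)(Dv'-v)$. Dividing $f_t$ by $|(f_t(r_0),f_t'(r_0))|$ and passing to a subsequence, we obtain a solution $v\geq0$, $v\not\equiv0$, of $v''=Dv'-v$ on $(0,\infty)$. Equivalently,
\[
(\mu v')'=-\mu v,\qquad \mu=r^me^{-r^2/2}.
\]
The variable $\zeta=\int_c^r d\varrho/\mu(\varrho)$ ranges over all of $\RR$, because $m\geq1$, and $v_{\zeta\zeta}=-\mu^2v\leq0$. A non-negative concave function on $\RR$ is constant, so $v\equiv0$. This is a contradiction.
\end{proof}

\subsection{Behavior of geodesics between two known self-shrinkers}

Along $\Gamma[t_*]$, the sign $\epsilon_j$ has period two. By~\eqref{bounce}, an escape breaks this pattern at the very next arch. This forces escapes to occur at every index in turn.

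\begin{proposition}
\label{prop:shoot}
Consider either family on a compact interval with end points $a$ and $b$, and let $1\leq N\leq\infty$. Suppose that
\begin{itemize}
\item[\emph{1.}] $\epsilon_0$ has no zero on the interval,
\item[\emph{2.}] $\epsilon_1(b)=0$,
\item[\emph{3.}] the signs $\epsilon_j(a)$, $0\leq j\leq N$, are non-zero and depend only on the parity of $j$.
\end{itemize}
For each integer $1\leq k\leq N$, let $t_k$ be the point of the interval closest to $a$ at which one of $\Lambda_1,\dots,\Lambda_k$ escapes. Then $|t_k-a|$ is positive and strictly decreasing in $k$. Moreover, at $t=t_k$ the arches $\Lambda_0,\dots,\Lambda_{k-1}$ have tips and $\Lambda_k$ escapes.
\end{proposition}

\begin{proof}
For the notation, assume $a<b$. The zero set of $\epsilon_1\cdots\epsilon_k$ is closed and contains $b$ but not $a$. So $t_k$ exists and $t_k>a$.

We show by induction that $\epsilon_0,\dots,\epsilon_{k-1}$ have no zero on $[a,t_k]$. For $k=1$ this is the first hypothesis. If it holds for $k$, then $\Lambda_k$ is the arch that escapes at $t_k$. When $k<N$, it then follows from~\eqref{bounce} that
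\[
\epsilon_{k+1}(t_k)=-\epsilon_{k-1}(t_k)=-\epsilon_{k-1}(a)=-\epsilon_{k+1}(a)\neq0 .
\]
So $\epsilon_{k+1}$ has a zero in $(a,t_k)$, and $t_{k+1}<t_k$. By the definition of $t_k$, none of $\epsilon_0,\dots,\epsilon_k$ vanishes on $[a,t_{k+1}]$, which completes the induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Construction of self-shrinkers}
\label{construct}

We now obtain spheres and cylinders (Theorem~\ref{thm:cyl}), tori (Theorem~\ref{thm:tori}), and planes (Theorem~\ref{thm:plane}). Recall that an escaping arch $\Lambda_k$ closes up smoothly on the axis when $k$ is odd, and that $r\to\infty$ along it when $k$ is even. All the immersions below are therefore proper, and hence complete.

\begin{theorem}
\label{thm:cyl}
There is a sequence $\sqrt n\leq t_1<t_2<\cdots<t_*$ such that $\Gamma[t_k]$ has exactly $2k-1$ horizontal tangents, and generates an $S^n$ self-shrinker for odd $k$ and a complete $\RR\times S^{n-1}$ self-shrinker for even $k$.
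\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:shoot} to the family $\Gamma[t]$, with $a=t_*$, $b=\sqrt n$, and $N=\infty$. The hypotheses hold because $\epsilon_0\equiv1$, and by Proposition~\ref{prop:torus}. By part~2 of Lemma~\ref{lem:sym}, at $t=t_k$ the arches $\Lambda_j$ with $|j|<k$ have tips, and $\Lambda_{\pm k}$ escape. So both ends of $\Gamma[t_k]$ lie on the axis if $k$ is odd, and both go to infinity if $k$ is even.
\end{proof}

\begin{theorem}
\label{thm:tori}
For each $k\geq1$ there is $s_k\in(t_k,t_{k+1})$ such that $\Gamma[s_k]$ is closed, and so generates an $S^1\times S^{n-1}$ self-shrinker.
\end{theorem}

\begin{proof}
On $[\sqrt n,t_*)$ we have $\xi_1=1$, and hence $\xi_{-1}=-1$ by~\eqref{mirror}. Applying~\eqref{bounce} to the escaping arches of $\Gamma[t_k]$ and $\Gamma[t_{k+1}]$, we get
\[
\xi_{2k+1}(t_k)=\xi_{-1}(t_k)=-1,\qquad \xi_{2k+1}(t_{k+1})=\xi_{1}(t_{k+1})=1 .
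\]
So $\xi_{2k+1}$ has a zero $s_k\in(t_k,t_{k+1})$. At $t=s_k$, both $\Lambda_0$ and $\Lambda_{2k+1}$ have tips on $\{x=0\}$. By part~3 of Lemma~\ref{lem:sym}, it remains to show that no arch between them escapes.

Suppose $\Lambda_j$ is the first one that does. Since $t_k<s_k<t_*$, we have $k<j\leq2k$. By part~1 of Lemma~\ref{lem:sym}, $\Lambda_{2k+1}$ is the reverse of $\Lambda_i$, where $i=2j-2k-1$ satisfies $0<i<j$. Thus $\Lambda_i$ has a tip on $\{x=0\}$. Part~3 of the same lemma, applied to $\Lambda_0,\dots,\Lambda_i$, now shows that no arch escapes at all, which is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:plane}
For each $l\geq1$ there is $x_l>0$ such that $Q[x_l]$ has exactly $l$ horizontal tangents, and generates an $S^n$ self-shrinker for odd $l$ and a complete $\RR^n$ self-shrinker for even $l$.
\end{theorem}

\begin{proof}
Choose an odd $k$ with $2k-2\geq l$, and consider $\Gamma[t_k]$. For $0\leq j<k$, the function $\epsilon_j$ has no zero on $[t_k,t_*]$, so $\epsilon_j(t_k)=\epsilon_j(t_*)$. Also $\epsilon_{-j}=\epsilon_j$, by~\eqref{mirror}. Hence the signs $\epsilon$ of the $2k-1$ consecutive tips of $\Gamma[t_k]$ have period two.

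The geodesic $\Gamma[t_k]$ starts on the axis and is not the plane. By Lemma~\ref{lem:axis}, either it or its reflection is $Q[a]$ for some $a>0$. In the family $Q[t]$, this parameter satisfies the third hypothesis of Proposition~\ref{prop:shoot} with $N=2k-2$. The second hypothesis holds with $b=\sqrt n$, and the first holds by Lemmas~\ref{lem:bernstein} and~\ref{lem:escape}. So there is $x_l$ between $a$ and $\sqrt n$ at which $\Lambda_0,\dots,\Lambda_{l-1}$ have tips and $\Lambda_l$ escapes. The geodesic $Q[x_l]$ starts on the axis. It ends on the axis if $l$ is odd, and it goes to infinity if $l$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The geodesics that generate the spheres, the cylinders, and the planes in Theorems~\ref{thm:cyl} and~\ref{thm:plane} are distinguished by their numbers of horizontal tangents. The geodesic $\Gamma[s_k]$ is horizontal at $(0,s_k)$, the $s_k$ are distinct, and a closed geodesic has only finitely many horizontal tangents. So Theorem~\ref{thm:tori} gives infinitely many closed geodesics.

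Finally, suppose an orthogonal transformation carries one example onto another. If it moves the axis, then the second example is invariant under the rotations about two different lines through the origin. These rotations generate $SO(n+1)$, so the example is the round sphere. Otherwise, the two geodesics agree up to the reflection. Hence infinitely many examples of each type remain after such identifications.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{A} S. B. Angenent, \emph{Shrinking doughnuts}, Nonlinear diffusion equations and their equilibrium states, 3 (Gregynog, 1989), Birkh\"auser, Boston, 1992, pp.~21--38.

\bibitem{B} S. Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. (2) \textbf{183} (2016), 715--728.

\bibitem{D} G. Drugan, \emph{An immersed $S^2$ self-shrinker}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1304.0032.

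\bibitem{DK} G. Drugan and S. J. Kleene, \emph{Immersed self-shrinkers}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1306.2383.

\bibitem{DLN} G. Drugan, H. Lee, and X. H. Nguyen, \emph{A survey of closed self-shrinkers with symmetry}, Results Math. \textbf{73} (2018); arXiv:1708.09113.

\bibitem{DN} G. Drugan and X. H. Nguyen, \emph{Shrinking doughnuts via variational methods}, J. Geom. Anal. \textbf{28} (2018); arXiv:1708.08808.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem{HTY} W.-Y. Hsiang, Z.-H. Teng, and W.-C. Yu, \emph{New examples of constant mean curvature immersions of $(2k-1)$-spheres into Euclidean $2k$-space}, Ann. of Math. (2) \textbf{117} (1983), 609--625.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

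\bibitem{KM} S. J. Kleene and N. M. M{\o}ller, \emph{Self-shrinkers with a rotational symmetry}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1008.1609.

\bibitem{P} P. Peng, \emph{Comparison theorems for the profile curve equation of rotationally symmetric self-shrinkers}, preprint (2026), arXiv:2606.20276.

\bibitem{SN} G. Silva Neto, \emph{The global structure of bi-rotational self-shrinkers}, preprint (2026), arXiv:2610.25831.

\bibitem{W} L. Wang, \emph{A Bernstein type theorem for self-similar shrinkers}, Geom. Dedicata \textbf{151} (2011), 297--303.

\end{thebibliography}

\end{document}
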